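\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\ipc}{\operatorname{ipc}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{\Large The isometric path cover problem on interval graphs\\ and permutation graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a graph is isometric if no shorter path joins its two ends. The \textsc{Isometric Path Cover} (IPC) problem asks whether $k$ isometric paths suffice to cover all vertices of a given graph. It is \NP-complete on chordal graphs, while on interval graphs and proper interval graphs the best known polynomial-time algorithms only approximate the optimum, within factors $3$ and $2$. We determine the complexity of the problem on both classes. On proper interval graphs, and also on bipartite permutation graphs, we find an optimal cover in $O(n^2\log n)$ time. For connected graphs in these classes, we show that the optimum is the value of the natural linear relaxation rounded up. In contrast, IPC is \NP-complete on $K_{1,4}$-free interval graphs, on permutation graphs and on convex bipartite graphs. The hardness results also hold when the paths are required to be disjoint.
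\end{abstract}

\section{Introduction}

Covering the vertices of a graph with few paths is one of the oldest themes of graph theory. In the metric version of this task, every path has to be \emph{isometric}, that is, a shortest path between its ends. The least number of isometric paths that together contain all vertices of a graph $G$ is its \emph{isometric path number} $\ipc(G)$. Fisher and Fitzpatrick~\cite{FF} studied this parameter because of the game of Cops and Robber: one cop can guard an isometric path~\cite{AF}, so $\ipc(G)$ bounds the cop number. The \textsc{Isometric Path Cover} (IPC) problem is to decide, for a graph $G$ and an integer $k$, whether $\ipc(G)\le k$. In \textsc{Isometric Path Partition} (IPP), the paths must in addition be vertex-disjoint~\cite{Manuel}.

IPC is \NP-complete on chordal graphs~\cite{CDD}, on bipartite graphs of diameter~$4$~\cite{FFM} and on graphs of bounded pathwidth~\cite{CDF}. It can be solved in polynomial time for every fixed $k$~\cite{DFPT}. When $k$ is part of the input, exact polynomial-time algorithms are known for block graphs~\cite{PC}, and for chain graphs and cographs~\cite{CMO}. Approximation is better understood. Chakraborty, Dailly, Das, Foucaud, Gahlawat and Ghosh~\cite{CDD} proposed to use only paths that follow the layers of one breadth-first search. They proved that this loses a factor of at most $4$ on chordal graphs, $3$ on interval graphs and $2$ on proper interval graphs. The loss is also bounded on several much larger classes, which include all permutation graphs~\cite{CCFV}.

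The results of~\cite{CDD} leave the following question open. In the recent overview in~\cite{CDF}, interval graphs still appear only among the classes with an approximation algorithm.

\begin{question}\label{q:main}
Can IPC be solved in polynomial time on interval graphs, or at least on proper interval graphs?
\end{question}

\paragraph{Our Results}
We answer both parts of Question~\ref{q:main}. For proper interval graphs the answer is positive, and it comes with an exact formula. Let $\ipc^*(G)$ be the least total weight that can be put on the isometric paths of $G$ so that the paths through each vertex have weight at least~$1$.

\begin{theoremintro}[see Theorem~\ref{thm:poly}]\label{intro:poly}
Let $G$ be a proper interval graph or a bipartite permutation graph with $n$ vertices. A minimum isometric path cover of $G$ can be computed in $O(n^2\log n)$ time. If $G$ is connected, then $\ipc(G)=\lceil\ipc^*(G)\rceil$.
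\end{theoremintro}

Chain graphs are bipartite permutation graphs, so this extends the result on covering chain graphs in~\cite{CMO}. The formula remains true when each vertex has to be covered a prescribed number of times. In the proof, every path gets a layering of its own. We prolong the path greedily in both directions, and encode the resulting walk and the layering by two integer functions on the vertices. For any cover, the sums of these functions satisfy a system of $O(n)$ difference constraints. Conversely, every integer solution of the system can be split into a cover.

One cannot go much further. The proper interval graphs are exactly the $K_{1,3}$-free interval graphs~\cite{Roberts}, and hardness sets in at the next star.

\begin{theoremintro}[=Theorem~\ref{thm:hard}]\label{intro:hard}
IPC and IPP are \NP-complete on $K_{1,4}$-free interval graphs, on permutation graphs and on convex bipartite graphs.
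\end{theoremintro}

The reduction is from the word problem that Garey, Johnson, Miller and Papadimitriou~\cite{GJMP} introduced to show that coloring circular-arc graphs is hard. It is insensitive to most edges inside a layer of the construction, and we use this freedom to obtain both an interval graph and a permutation graph.

Together, the two theorems classify IPC on $K_{1,t}$-free interval graphs for every $t$. They also separate bipartite permutation graphs from two of their standard superclasses.

\section{Preliminaries}

Graphs are finite, simple and undirected. We write $[k]=\{1,\dots,k\}$. The open and closed neighborhoods of a vertex $x$ are $N(x)$ and $N[x]$, and $d(x,y)$ is the number of edges on a shortest path from $x$ to $y$. A single vertex counts as an isometric path. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.

An \emph{interval graph} is the intersection graph of a family of closed intervals of the real line. It is a \emph{proper interval graph} if the family can be chosen so that no interval properly contains another.

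A graph is a \emph{permutation graph} if its vertex set has two linear orders such that two vertices are adjacent exactly when the orders disagree on them.

A bipartite graph is \emph{convex} if one side can be ordered so that every vertex of the other side has consecutive neighbors.

A \emph{demand} on $G=(V,E)$ is a function $\mu\colon V\to\mathbb Z_{\ge0}$. A \emph{$\mu$-cover} is a multiset of isometric paths in which every vertex $x$ lies on at least $\mu(x)$ members. A \emph{fractional $\mu$-cover} gives a weight $w_P\ge0$ to each isometric path $P$, so that $\sum_{P\ni x}w_P\ge\mu(x)$ for all $x$. We write $\ipc(G,\mu)$ for the minimum size of a $\mu$-cover and $\ipc^*(G,\mu)$ for the minimum total weight of a fractional one. The demand $\mu\equiv1$ gives $\ipc(G)$ and $\ipc^*(G)$.

A \emph{difference constraint} is an inequality $\xi-\eta\le\gamma$ with variables $\xi,\eta$ and a constant $\gamma$. We need the following standard fact.

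\begin{observation}\label{obs:diff}
If a system of difference constraints with integer constants has a real solution, then it has an integer solution. With $O(n)$ variables and $O(n)$ constraints, we can find an integer solution or decide that there is none in $O(n^2)$ time.
\end{observation}
\begin{proof}
Represent $\xi-\eta\le\gamma$ by an arc of length $\gamma$ from $\eta$ to $\xi$, and add a source with an arc of length $0$ to each variable. A negative cycle rules out any real solution. If there is no negative cycle, the distances from the source form a solution. The Bellman--Ford algorithm gives the time bound.
\end{proof}

\section{Proper interval graphs and bipartite permutation graphs}\label{sec:poly}

We treat the two classes together. Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices. If $G$ is given as a proper interval graph, put $q=1$, $V_0=V$ and $\Gamma(x)=N[x]$. If it is given as a bipartite permutation graph, put $q=2$, let $V_0,V_1$ be its sides, and put $\Gamma(x)=N(x)$. We call these sets $V_i$ the \emph{parts} and read their subscripts modulo $q$.

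A \emph{walk} is a sequence of vertices $p_i$ with $p_{i+1}\in\Gamma(p_i)$. Thus a walk may stay at a vertex when $q=1$. For both values of $q$, every walk satisfies
\begin{equation}\label{eq:walk}
p_i\in\Gamma(p_{i+q-1})\qquad\text{and}\qquad p_{i+q}\in\Gamma(p_{i+1}).
\end{equation}

The next lemma collects what we need from the known vertex orderings of the two classes~\cite{LO,SBS}. In an ordered part, $[x,y]$ is the set of all $z$ with $x\le z\le y$. We call a vertex \emph{first} or \emph{last} if it is the smallest or the largest vertex of its part.

\begin{lemma}\label{lem:order}
In linear time, we can order each part so that $\Gamma(x)$ is a nonempty interval $[g(x),f(x)]$ of $V_{i+1}$ for every $x\in V_i$, and so that $f$ and $g$ are nondecreasing on each part. These orders have the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $x\in V_i$ and $y\in V_{i+1}$, we have $y\le f(x)$ if and only if $g(y)\le x$. Moreover, $y\in\Gamma(x)$ if and only if $y\le f(x)$ and $x\le f(y)$. Also, $x\le f^q(x)$.
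\item The vertices reached from $x$ by walks with exactly $h$ steps form the interval $[g^h(x),f^h(x)]$.
\item If $x$ is last, then so is $f(x)$. For every $x$ and all large $h$, the vertex $f^h(x)$ is last and $g^h(x)$ is first.
\item Every isometric path can be written as $p_r,\dots,p_s$, where $p_i\in V_i$ for all $i$ and $p_i<p_{i+q}$ for $r\le i\le s-q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The routine verification is given in Appendix~\ref{app:order}.
\end{proof}

Fix such orders. Let $c(x)\in\{0,\dots,q-1\}$ be the index of the part containing $x$. Put $\eps(x)=1$ if $c(x)=q-1$, and $\eps(x)=0$ otherwise. Then
\begin{equation}\label{eq:carry}
qt+c(x)+1=q\bigl(t+\eps(x)\bigr)+c(f(x))\qquad\text{for every integer }t.
\end{equation}
We write $x^-$ for the predecessor of $x$ in its part. If $x$ is first, every numerical function is understood to take the value $-\infty$ at $x^-$.

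\subsection{Encoding one path}

A \emph{track} is a pair of functions $a\colon V\to\mathbb Z\cup\{+\infty\}$ and $b\colon V\to\mathbb Z$, where $a$ is infinite exactly at the last vertices, such that for all $x\in V$,
\begin{align}
a(x^-)&\le a(x), & a(f(x))&\ge a(x)+\eps(x),\label{eq:a}\\
b(x^-)&\le b(x), & b(f(x))&\le b(x)+\eps(x).\label{eq:b}
\end{align}
The track \emph{covers} $x$ if
\[a(x^-)<b(x)\le a(x).\]
It is \emph{tight} if $a(x^-)\le b(x)\le a(x)+1$ for all $x\in V$.

The meaning is easiest to see for $q=1$. The function $a$ describes a walk from left to right, and $a(x)$ is the last time at which this walk has not passed $x$. The function $b$ numbers the layers of a layering of $G$. A vertex of layer $t$ is covered if the walk is on it at time $t$. In a tight track, the inequalities required for covering a vertex never fail by more than one.

\begin{lemma}\label{lem:track-path}
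The vertices covered by a track lie on one isometric path, which can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
For an integer $i=qt+c$ with $0\le c<q$, let $p_i$ be the smallest $x\in V_c$ with $a(x)\ge t$. It exists because $a$ is infinite at the last vertex. Clearly $p_i\le p_{i+q}$. By~\eqref{eq:a} we have $a(f(p_i))\ge t+\eps(p_i)$, so~\eqref{eq:carry} gives $p_{i+1}\le f(p_i)$.

We also have $p_i\le f(p_{i+1})$. For $q=1$ this follows from $p_i\le p_{i+1}\le f(p_{i+1})$, and for $q=2$ from $p_i\le p_{i+2}\le f(p_{i+1})$. By Lemma~\ref{lem:order}(a), the sequence $(p_i)$ is a walk.

Put $\lambda(x)=qb(x)+c(x)$. If $y\in\Gamma(x)$, then~\eqref{eq:b} and~\eqref{eq:carry} give $\lambda(y)\le\lambda(f(x))\le\lambda(x)+1$. Hence $d(x,y)\ge|\lambda(x)-\lambda(y)|$ for all vertices $x,y$.

Every covered vertex $x$ satisfies $x=p_{\lambda(x)}$. If no vertex is covered, any one-vertex path will do. Otherwise, let $i$ and $j$ be the smallest and the largest value of $\lambda$ on covered vertices. The walk $p_i,\dots,p_j$ contains all covered vertices. It has $j-i$ steps and its ends are at distance at least $j-i$, so it is an isometric path. One scan through each part computes it.
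\end{proof}

The converse holds with a tight track, and this is the main step of the proof.

\begin{lemma}\label{lem:path-track}
For every isometric path $P$, there is a tight track that covers all vertices of $P$.
\end{lemma}
\begin{proof}
Write $P=p_r,\dots,p_s$ as in Lemma~\ref{lem:order}(d). Extend it to a two-way infinite walk by
\[p_{i+1}=f(p_i)\quad(i\ge s),\qquad p_{i-1}=g(p_i)\quad(i\le r).\]
Then $p_i\le p_{i+q}$ for all $i$. If both indices are between $r$ and $s$, this holds by the choice of the indexing. If $i+q>s$ or $i<r$, it follows from~\eqref{eq:walk}. By Lemma~\ref{lem:order}(c), the vertex $p_i$ is last for all large $i$ and first for all sufficiently negative $i$.

Define an initial segment $D_i$ of $V_i$ by
\[
D_i=\begin{cases}
\{x\in V_i: x<p_i\} & \text{if } i<r,\\
\{x\in V_i: x\le f^{\,i-r}(p_r)\} & \text{if } i\ge r.
\end{cases}
\]

\begin{claim}\label{cl:D}
For every integer $i$ and every $x\in V_i$, the following hold.
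\begin{enumerate}[label=(\roman*)]
\item If $x<p_i$, then $x\in D_i$. If $i\ge r$, then also $p_i\in D_i$.
\item If $x\in D_i$, then $f(x)\in D_{i+1}$.
\item If $x\in D_{i-q}$, then $x\le p_i$. The inequality is strict if $i\le s$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of the claim]
For $i<r$, part (i) is the definition. For $i\ge r$, Lemma~\ref{lem:order}(b) gives $p_i\le f^{\,i-r}(p_r)$.

For $i\ge r$, part (ii) holds because $f$ is nondecreasing. For $i<r$, we have $x<p_i=g(p_{i+1})$. Then $f(x)<p_{i+1}$ by Lemma~\ref{lem:order}(a), and (i) applies.

For (iii), let $h=i-q-r$. If $h<0$, then $x<p_{i-q}\le p_i$. So assume $h\ge0$, in which case it is enough to compare $f^h(p_r)$ with $p_i$.

Suppose that $i\le s$. Since $P$ is isometric, $d(p_r,p_i)=h+q>h$, so $p_i\notin[g^h(p_r),f^h(p_r)]$ by Lemma~\ref{lem:order}(b). The same lemma gives $g^h(p_r)\le p_{i-q}\le p_i$. Hence $f^h(p_r)<p_i$.

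For $i>s$, we use induction on $i$. If $h=0$, then $p_r\le p_{r+q}=p_i$. If $h\ge1$, we already know that $f^{h-1}(p_r)\le p_{i-1}$, and therefore $f^h(p_r)\le f(p_{i-1})=p_i$.
\end{proof}

By (ii) and the inequality $x\le f^q(x)$, we have $D_i\subseteq D_{i+q}$. Also, $D_i$ is empty for sufficiently negative $i$ and equals $V_i$ for large $i$. We can thus define
\[
a(x)=\sup\{t\in\mathbb Z: p_{qt+c(x)}\le x\},\qquad b(x)=\min\{t\in\mathbb Z: x\in D_{qt+c(x)}\}.
\]
Both functions are nondecreasing on each part, and $a(x)$ is infinite exactly when $x$ is last. If $p_i\le x$, then $p_{i+1}\le f(p_i)\le f(x)$. Together with~\eqref{eq:carry}, this proves~\eqref{eq:a}. In the same way, (ii) proves~\eqref{eq:b}. So $(a,b)$ is a track.

To check tightness, let $t=b(x)$ and $i=qt+c(x)$. As $x\in D_i$, part (iii) gives $x\le p_{i+q}$, so $a(x^-)\le t$. As $x\notin D_{i-q}$, part (i) gives $p_{i-q}\le x$, so $a(x)\ge t-1$.

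Finally, let $x=p_i$ with $r\le i\le s$, and write $i=qt+c(x)$. By (i) and (iii) we have $x\in D_i\setminus D_{i-q}$, so $b(x)=t$. The definition of $a$ gives $a(x^-)<t\le a(x)$. Hence the track covers $x$.
\end{proof}

\subsection{Encoding a cover}

Fix a demand $\mu$ and a positive integer $k$. We introduce a variable $B(x)$ for every vertex, and a variable $A(x)$ for every vertex that is not last. If $x$ is last, we put $A(x)=+\infty$. The system $\mathcal S(k)$ consists of the following inequalities, for all $x\in V$:
\begin{align}
A(x^-)+\mu(x)&\le A(x), & A(f(x))&\ge A(x)+k\eps(x),\label{eq:A}\\
B(x^-)&\le B(x), & B(f(x))&\le B(x)+k\eps(x),\label{eq:B}\\
A(x^-)+\mu(x)&\le B(x), & B(x)+\mu(x)&\le A(x)+k.\label{eq:AB}
\end{align}
Since $f$ maps last vertices to last vertices, every inequality with an infinite term holds automatically. The others are difference constraints with integer constants, and there are at most $6n$ of them.

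\begin{lemma}\label{lem:sum}
If $k\ge\ipc^*(G,\mu)$, then $\mathcal S(k)$ has a real solution.
\end{lemma}
\begin{proof}
Take a fractional $\mu$-cover of weight at most $k$, and increase one weight so that the total is exactly $k$. For each path $P$ with $w_P>0$, let $(a_P,b_P)$ be a track given by Lemma~\ref{lem:path-track}. Put $A=\sum_P w_Pa_P$ and $B=\sum_P w_Pb_P$. Summing~\eqref{eq:a} and~\eqref{eq:b} gives the second inequality of~\eqref{eq:A} and both inequalities of~\eqref{eq:B}.

For a vertex $x$, consider the three quantities
\[a_P(x)-a_P(x^-),\qquad b_P(x)-a_P(x^-),\qquad a_P(x)+1-b_P(x).\]
They are nonnegative for every $P$, by~\eqref{eq:a} and tightness. They are at least $1$ if $x$ lies on $P$, because then the track covers $x$. So each of the three weighted sums is at least $\sum_{P\ni x}w_P\ge\mu(x)$. These are the three remaining inequalities.
\end{proof}

To split a solution into tracks, we use the cyclic rounding that is familiar from covering problems with circular ones~\cite{BOR} and from coloring proper circular-arc graphs~\cite{OBB}.

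\begin{lemma}\label{lem:split}
Suppose that $k\ge\mu(x)$ for all $x$. From an integer solution of $\mathcal S(k)$, we can compute a $\mu$-cover of size $k$ in $O(kn)$ time.
\end{lemma}
\begin{proof}
For $j=0,\dots,k-1$, put
\[
a_j(x)=\Bigl\lfloor\frac{A(x)+j}{k}\Bigr\rfloor,\qquad b_j(x)=\Bigl\lfloor\frac{B(x)+j}{k}\Bigr\rfloor,
\]
where $a_j(x)=+\infty$ if $x$ is last. By~\eqref{eq:A} and~\eqref{eq:B}, each pair $(a_j,b_j)$ is a track.

Fix a vertex $x$, and let $Z$ be the set of integers $z$ with
\[\max\{A(x^-),\,B(x)-k\}<z\le\min\{A(x),\,B(x)\}.\]
Each term of the minimum exceeds each term of the maximum by at least $\mu(x)$. This follows from~\eqref{eq:A}, \eqref{eq:AB} and $k\ge\mu(x)$. Thus $|Z|\ge\mu(x)$.

For $z\in Z$, choose $j\in\{0,\dots,k-1\}$ and an integer $t$ with $z+j=kt$. From $z\le B(x)<z+k$ we get $b_j(x)=t$. From $A(x^-)<z\le A(x)$ we get $a_j(x^-)<t\le a_j(x)$. Hence track $j$ covers $x$. The elements of $Z$ are distinct modulo $k$, so at least $\mu(x)$ different tracks cover $x$. It remains to apply Lemma~\ref{lem:track-path} to each track.
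\end{proof}

\begin{theorem}[implies Theorem~\ref{intro:poly}]\label{thm:poly}
Let $G$ be a proper interval graph or a bipartite permutation graph with $n$ vertices. A minimum isometric path cover of $G$ can be computed in $O(n^2\log n)$ time. If $G$ is connected, then $\ipc(G,\mu)=\lceil\ipc^*(G,\mu)\rceil$ for every demand $\mu$.
\end{theorem}
\begin{proof}
Components can be covered separately, so let $G$ be connected. The cases $n=1$ and $\mu\equiv0$ are trivial. Otherwise, put $k=\lceil\ipc^*(G,\mu)\rceil$. Then $k\ge\mu(x)$ for all $x$. By Lemma~\ref{lem:sum} and Observation~\ref{obs:diff}, the system $\mathcal S(k)$ has an integer solution. Lemma~\ref{lem:split} gives $\ipc(G,\mu)\le k$. The reverse inequality holds because every $\mu$-cover is a fractional $\mu$-cover of integer weight.

Now let $\mu\equiv1$. The same argument shows that $\mathcal S(k)$ is solvable if and only if $k\ge\ipc(G)$. By Observation~\ref{obs:diff}, each value of $k$ can be tested in $O(n^2)$ time. A binary search over $k\in[n]$ therefore finds $\ipc(G)$ and an integer solution in $O(n^2\log n)$ time. Lemma~\ref{lem:split} turns this solution into a cover in $O(n^2)$ time.
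\end{proof}

\section{Interval graphs and permutation graphs}\label{sec:hard}

We now turn to hardness. An instance of the \textsc{Word Problem for Products of Symmetric Groups} consists of a permutation $\pi$ of $[k]$ and sets $X_1,\dots,X_m\subseteq[k]$, where $m\ge1$. A \emph{solution} is a sequence of permutations $\sigma_1,\dots,\sigma_m$ of $[k]$ such that $\sigma_t$ fixes every element outside $X_t$, and $\sigma_m\circ\dots\circ\sigma_1=\pi$.

\begin{theorem}[Garey et al.~\cite{GJMP}]\label{thm:word}
It is \NP-complete to decide whether an instance of this problem has a solution.
\end{theorem}

\subsection{The reduction}

Fix an instance and let $T=m+1$. For $j\in[k]$ and $1\le t\le m$, put
\[
\varphi_0(j)=k+j,\qquad
\varphi_t(j)=\begin{cases}0&\text{if }j\in X_t,\\ j&\text{otherwise,}\end{cases}\qquad
\varphi_T(j)=k+1-\pi^{-1}(j).
\]
The vertex set is the union of the layers
\[L_t=\{w_{t,j},\,y_{t,j}:j\in[k]\}\quad(0\le t\le T),\qquad L_{T+1}=\{z_j,\,z'_j,\,e_j,\,e'_j:j\in[k]\}.\]
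It has $2k(T+3)$ elements. Each vertex $v$ has two labels $\ell(v)$ and $r(v)$, as follows.
\[
\begin{array}{l|c|c}
v & \ell(v) & r(v)\\ \hline
w_{0,j},\ y_{0,j} & 0 & k+j\\
w_{t,j}\quad(1\le t\le T) & \varphi_{t-1}(j) & \varphi_t(j)\\
y_{t,j}\quad(1\le t\le T) & k+j & k+j\\
z_j & k+1-j & 3j\\
z'_j & k+j & 3j-1\\
e_j,\ e'_j & k+j+1 & 3j-2
\end{array}
\]
The paths through the vertices $w_{t,j}$ will carry out the permutations $\sigma_t$. The vertices $y_{t,j}$ provide competing routes, which restrict where an isometric path with a given start can end. The table shows the following.

\begin{observation}\label{obs:labels}
For $1\le t\le T$, the values of $\ell$ on $L_t$ and the values of $r$ on $L_{t-1}$ form the same multiset. Each element of $[k]$ occurs once among the values $\ell(z_j)$ and once among the values $r(w_{T,j})$.
\end{observation}

A graph on these vertices is \emph{admissible} if it has the following three properties.
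\begin{enumerate}[label=(G\arabic*)]
\item Every edge lies inside a layer or joins consecutive layers. Vertices $u\in L_t$ and $v\in L_{t+1}$ are adjacent if and only if $\ell(v)\le r(u)$.
\item For every $j$, both $z_je_j$ and $z'_je'_j$ are edges. The vertex $z_k$ is adjacent to all other vertices of $L_{T+1}$.
\item Every neighbor $v\in L_{T+1}$ of $z_j$ satisfies $\ell(v)\le k+j+1$.
\end{enumerate}
In the next three lemmas, $G$ is any admissible graph.

\begin{lemma}\label{lem:diam}
Any two vertices of $G$ are at distance at most $T+2$. If equality holds, then one of them is in $L_0$ and the other is in $L_T\cup L_{T+1}$.
\end{lemma}
\begin{proof}
For $1\le t\le T+1$, let $c_t$ be a vertex of $L_t$ with the smallest value of $\ell$. In particular, $c_{T+1}=z_k$. By Observation~\ref{obs:labels} and (G1), the vertex $c_t$ is adjacent to all of $L_{t-1}$.

Let $u\in L_s$ and $v\in L_t$ with $s\le t$. If $t\le T$, the sequence $u,c_{s+1},\dots,c_{t+1},v$ shows that $d(u,v)\le t-s+2$. If $s\le T$ and $t=T+1$, then $d(u,z_k)\le T+1-s$, so $d(u,v)\le T+2-s$ by (G2). If $s=t=T+1$, then $d(u,v)\le2$ by (G2).
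\end{proof}

\begin{lemma}\label{lem:yes}
If the instance has a solution, then the vertices of $G$ can be partitioned into $2k$ isometric paths.
\end{lemma}
\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be a solution and put $\tau_t=\sigma_t\circ\dots\circ\sigma_1$. For $j\in[k]$, let
\begin{align*}
W_j&=w_{0,j},\ w_{1,j},\ w_{2,\tau_1(j)},\ \dots,\ w_{T,\tau_m(j)},\ z_j,\ e_j,\\
Y_j&=y_{0,j},\ y_{1,j},\ y_{2,j},\ \dots,\ y_{T,j},\ z'_j,\ e'_j.
\end{align*}
We have $\varphi_t\circ\sigma_t=\varphi_t$ for $t\in[m]$, and $\varphi_T(\tau_m(j))=k+1-j=\ell(z_j)$. So these sequences are paths by (G1) and (G2). Each has $T+2$ edges, and together they partition the vertex set.

Suppose that a shorter path joins the ends of $W_j$ or of $Y_j$. By (G1), it has the form $v_0,\dots,v_{T+1}$ with $v_t\in L_t$, and $r(v_0)=k+j$. In the layers $L_1,\dots,L_T$, every vertex with $\ell\le k+j$ also has $r\le k+j$. By induction, $r(v_T)\le k+j$. But $\ell(v_{T+1})=k+j+1$, which contradicts (G1).
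\end{proof}

\begin{lemma}\label{lem:no}
If $\ipc(G)\le2k$, then the instance has a solution.
\end{lemma}
\begin{proof}
Take a cover with at most $2k$ isometric paths. By Lemma~\ref{lem:diam}, each has at most $T+3$ vertices. Since $G$ has $2k(T+3)$ vertices, there are exactly $2k$ paths, they are disjoint, and each has exactly $T+3$ vertices.

By Lemma~\ref{lem:diam} again, each path starts in $L_0$ and meets all of $L_0,\dots,L_T$. These layers have $2k$ vertices each, so each path meets each of them exactly once. Hence every path has the form $v_0,\dots,v_{T+2}$, where $v_t\in L_t$ for $t\le T$ and $v_{T+1},v_{T+2}\in L_{T+1}$.

For $1\le t\le T$, we have $\ell(v_t)\le r(v_{t-1})$ on every path. By Observation~\ref{obs:labels}, the two sides have the same sum over all paths. Therefore
\begin{equation}\label{eq:equal}
\ell(v_t)=r(v_{t-1})\qquad(1\le t\le T)
\end{equation}
on every path.

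Let $P_j$ be the path containing $w_{1,j}$. For $t\ge1$, the vertices $w_{t,i}$ have $r\le k$ and the vertices $y_{t,i}$ have $\ell>k$. So $P_1,\dots,P_k$ use precisely the vertices $w_{t,i}$ in each of the layers $L_1,\dots,L_T$. For $t\in[m]$, define a permutation $\sigma_t$ by letting $w_{t+1,\sigma_t(i)}$ be the successor of $w_{t,i}$ on its path. Then~\eqref{eq:equal} says that $\varphi_t(\sigma_t(i))=\varphi_t(i)$, so $\sigma_t$ fixes every $i\notin X_t$.

On $P_j$ we have $\ell(v_{T+1})\le r(v_T)\le k$. Hence $v_{T+1}=z_{\rho(j)}$ for some permutation $\rho$ of $[k]$. Summing over $P_1,\dots,P_k$ and using Observation~\ref{obs:labels} once more, we get $r(v_T)=\ell(z_{\rho(j)})$ on $P_j$. This means that $v_T=w_{T,\pi(\rho(j))}$. Thus
\[\sigma_m\circ\dots\circ\sigma_1=\pi\circ\rho.\]

It remains to show that $\rho$ is the identity. By~\eqref{eq:equal}, the first vertex of $P_j$ has $r(v_0)=k+j$. If $\ell(v_{T+2})\le k+j$, then $v_0,y_{1,j},\dots,y_{T,j},v_{T+2}$ is a shorter path between the ends of $P_j$, which is impossible. Together with (G3), this gives
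\[k+j<\ell(v_{T+2})\le k+\rho(j)+1.\]
So $\rho(j)\ge j$ for all $j$, and the only permutation with this property is the identity.
\end{proof}

\subsection{Realizing the construction}

\begin{lemma}\label{lem:interval}
An admissible $K_{1,4}$-free interval graph can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Let $M=2k+2$, and give each vertex $v$ the interval
\[
I_v=\begin{cases}
[(t-1)M+\ell(v),\ tM+r(v)] & \text{if } v\in L_t \text{ and } t\le T,\\
[TM+\ell(v),\ TM+k+j+1] & \text{if } v=z_j,\\
[TM+\ell(v),\ (T+1)M] & \text{if } v\in\{z'_j,e_j,e'_j\}.
\end{cases}
\]
All labels used here lie between $0$ and $M-1$. For $t\le T$, an interval of $L_t$ therefore contains $tM$ and ends before $(t+1)M$, while the interval of $v\in L_{t+1}$ starts at $tM+\ell(v)$. This gives (G1). The interval of $z_j$ ends where that of $e_j$ starts, and the intervals of $z'_j$ and $e'_j$ share their right end. The interval of $z_k$ contains the left end of every interval of $L_{T+1}$. This gives (G2). Property (G3) follows from the position of the right end of $I_{z_j}$.

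In an induced $K_{1,4}$, the intervals of the two middle leaves are disjoint and lie inside the interval of the center. So it suffices to show, for each $u$, that the other intervals contained in $I_u$ have a common point. Note that all intervals $I_{z_j}$ start at or before $TM+k$ and end at or after $TM+k+2$.
\begin{itemize}
\item If $u\in L_t$ with $t<T$, or if $t=T$ and $u=w_{T,i}$, then $I_u$ contains only intervals of $L_t$. They all contain $tM$.
\item If $u=y_{T,i}$, then $I_u$ contains no other interval of $L_T$. Indeed, the intervals $I_{w_{T,j}}$ start earlier, and the intervals $I_{y_{T,j}}$ are distinct translates of each other. So the only other intervals inside $I_u$ are of the form $I_{z_j}$.
\item If $u=z_i$, then again $I_u$ contains only intervals of the form $I_{z_j}$.
\item If $u\in\{z'_i,e_i,e'_i\}$, then $I_u$ starts after $TM+k$. So it contains only intervals that end at $(T+1)M$.\qedhere
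\end{itemize}
\end{proof}

\begin{lemma}\label{lem:perm}
An admissible permutation graph can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Put $L_{-1}=L_{T+2}=\emptyset$. For $-1\le t\le T+1$, let $Q_t$ list the vertices of $L_t\cup L_{t+1}$ by increasing key, where the key is $r$ on $L_t$ and $\ell$ on $L_{t+1}$. Among vertices with equal keys, those of $L_{t+1}$ come first, and other ties are broken arbitrarily. The concatenations $Q_0Q_2Q_4\cdots$ and $Q_{-1}Q_1Q_3\cdots$ are two linear orders of the vertex set. Let $G$ be the permutation graph that they define.

Let $u\in L_t$ and $v\in L_{t'}$. If $t'\ge t+2$, then $u$ precedes $v$ in both orders. If $t'=t+1$, then $u$ precedes $v$ in the order that does not use $Q_t$. In the other order, $v$ precedes $u$ exactly when $\ell(v)\le r(u)$. This proves (G1).

The layer $L_{T+1}$ is sorted by $\ell$ in one order and by $r$ in the other. So two of its vertices with $\ell(u)<\ell(v)$ are adjacent if $r(u)>r(v)$, and nonadjacent if $r(u)<r(v)$. This yields the edges $z_je_j$ and $z'_je'_j$. Within the layer, $z_k$ has the unique smallest $\ell$ and the unique largest $r$, so (G2) holds. Finally, a vertex $v\in L_{T+1}$ with $\ell(v)>k+j+1$ is one of $z'_i,e_i,e'_i$ with $i>j$. Then $\ell(v)>\ell(z_j)$ and $r(v)\ge3i-2>r(z_j)$, so $v$ is not adjacent to $z_j$. This proves (G3).
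\end{proof}

\begin{theorem}[=Theorem~\ref{intro:hard}]\label{thm:hard}
IPC and IPP are \NP-complete on $K_{1,4}$-free interval graphs, on permutation graphs and on convex bipartite graphs.
\end{theorem}
\begin{proof}
Both problems are clearly in \NP. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the following are equivalent for an admissible graph: it has a cover by at most $2k$ isometric paths; it has a partition into at most $2k$ isometric paths; the instance of the word problem has a solution. The statements for the first two classes now follow from Theorem~\ref{thm:word} and Lemmas~\ref{lem:interval} and~\ref{lem:perm}.

For the third class, let $G=(V,E)$ be the interval graph of Lemma~\ref{lem:interval}. Let $H$ be the bipartite graph with sides $V$ and $\{\hat v:v\in V\setminus L_0\}$, in which $u$ is adjacent to $\hat v$ if $I_u$ contains the left end of $I_v$. Ordering the vertices $\hat v$ by these left ends shows that $H$ is convex.

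Two vertices of $V$ are adjacent in $G$ if and only if they have a common neighbor in $H$. Indeed, all intervals of $L_0$ contain the left end of $I_{y_{1,1}}$. For any other intersecting pair, the later of the two left ends lies in both intervals and belongs to a vertex outside $L_0$. Consequently, distances between vertices of $V$ are twice as large in $H$ as in $G$.

It follows that the vertices of $V$ on an isometric path of $H$, if there are any, form an isometric path of $G$. So $\ipc(H)\le2k$ implies $\ipc(G)\le2k$, and then the instance has a solution. Conversely, given a solution, take the paths $W_j$ and $Y_j$ from the proof of Lemma~\ref{lem:yes}. The left ends of the intervals increase along each of them, so each interval contains the left end of the next. Inserting $\hat v$ just before every vertex $v\notin L_0$ therefore gives a partition of $H$ into $2k$ isometric paths.
\end{proof}

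\section{Conclusion and open problems}

We have settled Question~\ref{q:main}: IPC is solvable in polynomial time on proper interval graphs and is \NP-complete on interval graphs. The same contrast holds between bipartite permutation graphs and permutation graphs.

Our algorithm does not handle IPP, since different tracks may cover the same vertex. The two optima can indeed differ: the star $K_{1,4}$ has a cover by two isometric paths, but a partition needs three. The complexity of IPP on proper interval graphs and on bipartite permutation graphs remains open. For IPC, the next cases to consider are proper circular-arc graphs and biconvex graphs.

Theorem~\ref{thm:hard} does not exclude an approximation scheme on interval graphs, and we do not know whether the factor $3$ of~\cite{CDD} can be improved. It would also be of interest to solve the system $\mathcal S(k)$ in near-linear time.

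\appendix
\section{Vertex orderings and isometric paths}\label{app:order}

This appendix derives Lemma~\ref{lem:order} from two known characterizations. A proper interval graph has an \emph{umbrella ordering}: if $x<y<z$ and $xz$ is an edge, then $xy$ and $yz$ are edges~\cite{LO}. The sides of a bipartite permutation graph have a \emph{strong ordering}: if $x<x'$ on one side, $y<y'$ on the other, and $xy'$ and $x'y$ are edges, then $xy$ and $x'y'$ are edges~\cite{SBS}. Both kinds of ordering can be computed in linear time~\cite{LO,SBS}.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
For $q=1$, take an umbrella ordering. Then every $N[x]$ is an interval. Let $x<x'$. Either $f(x)\le x'$, or $x'$ is adjacent to $f(x)$. In both cases $f(x)\le f(x')$. The argument for $g$ is symmetric.

For $q=2$, take a strong ordering. Suppose that $y_1<y<y_2$ and that $x$ is adjacent to $y_1$ and $y_2$. Since $G$ is connected, $y$ has a neighbor $x'$. If $x<x'$, the edges $xy_2$ and $x'y$ force the edge $xy$. If $x'<x$, the edges $x'y$ and $xy_1$ force it. So $N(x)$ is an interval. Now let $x<x'$. If $f(x')<f(x)$, then $x'$ is adjacent to $f(x)$, and if $g(x')<g(x)$, then $x$ is adjacent to $g(x')$. Both are impossible, so $f$ and $g$ are nondecreasing.

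(a) Recall that $y\in\Gamma(x)$ if and only if $x\in\Gamma(y)$. If $y\le f(x)$, then $g(y)\le g(f(x))\le x$. If $g(y)\le x$, then $y\le f(g(y))\le f(x)$. Exchanging $x$ and $y$ shows that $g(x)\le y$ is equivalent to $x\le f(y)$, which gives the second statement. The third follows from $x\in\Gamma(f^{q-1}(x))$.

(b) We use induction on $h$, the case $h=0$ being trivial. A vertex $y$ of the appropriate part is reached in $h+1$ steps if and only if $[g(y),f(y)]$ meets $[g^h(x),f^h(x)]$. This means that $g(y)\le f^h(x)$ and $g^h(x)\le f(y)$. By (a), these two conditions are equivalent to $g^{h+1}(x)\le y\le f^{h+1}(x)$.

(c) Let $x\in V_i$ and $y\in V_{i+1}$ be last. Then $g(y)\le x$, so $f(x)=y$ by (a). Since $G$ is connected, any vertex $x$ reaches a last vertex by some walk, say with $h$ steps. By (b), the vertex $f^h(x)$ is then last, and so are all later iterates. The argument for $g$ is symmetric.

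(d) Let $p_0,\dots,p_h$ be an isometric path. If $h\ge q$, reverse it if necessary so that $p_0<p_q$. Suppose that $p_i<p_{i+q}$ but $p_{i+q+1}<p_{i+1}$. Then
\[p_{i+q+1}<p_{i+1}\le f(p_i)\qquad\text{and}\qquad p_i<p_{i+q}\le f(p_{i+q+1}).\]
By (a), the vertices $p_i$ and $p_{i+q+1}$ are adjacent, although their distance is $q+1$. By induction, $p_i<p_{i+q}$ holds along the whole path. Shifting all indices by the same amount gives $p_i\in V_i$.
\end{proof}

\end{document}
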